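\documentclass[12pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\zo}{\{0,1\}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\poly}{poly}

\title{One Flag per Block: A simple construction of\\ strong stuck-at codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strong stuck-at code stores a message in a binary memory in which some cells
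are frozen, for a decoder that knows neither which cells these are nor how many
there are. Con, Gabrys and Yaakobi constructed such codes with rate within any
constant $\varepsilon$ of capacity. For a memory of $N$ cells, their encoder is
either randomized and runs in near-linear time, or deterministic and runs in
time $N^{O(1/\varepsilon)}$. We give a short, elementary proof of both results.
The encoder keeps the message on a stack and unloads it into short blocks,
pushing one flag bit after each block, and the decoder runs this process
backwards. The resulting code is deterministic, is encoded and decoded in linear
time, and has gap $O(\log\log N/\log N)$ to capacity.
\end{abstract}
\newpage

\section{Introduction}

In this note we revisit \emph{strong stuck-at codes}. A memory consists of $N$
binary cells, of which a fraction $\rho$ are frozen at values that cannot be
changed. The encoder sees the frozen cells and would like to store close to
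$(1-\rho)N$ bits. The decoder sees only the final contents of the memory. A
classical stuck-at code is designed for one value of $\rho$, whereas a strong
code has a single decoder that serves all values of $\rho$.

The classical problem was posed by Kuznetsov and Tsybakov~\cite{KT74}, who showed
that rate $1-\rho-o(1)$ is achievable. Dumer~\cite{Dum90} gave asymptotically
optimal codes that are constructible in polynomial time and are encoded and
decoded with $O(N\log^3 N)$ operations. In his work on write-once memories,
Shpilka~\cite{Shp13} approached capacity with a randomized encoder and
$O(\log^3 N)$ cells known to be reliable. Gabizon and Shaltiel~\cite{GS12}
dispensed with the reliable cells by constructing invertible zero-error
dispersers. All of these results fix a bound on the number of frozen cells in
advance.

The closest work to ours is that of Con, Gabrys and Yaakobi~\cite{CGY24}, who
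introduced strong codes and constructed efficient ones that approach capacity.
Theirs is the only proof of this result that we know of. It first builds a code
that needs a clean side channel, using almost $k$-wise independent matrices, and
then hides the contents of that channel in the memory through a second
application of the same code and two further encodings. We give a direct
construction, whose analysis consists of one union bound and one telescoping sum.

The remainder of this section defines the problem and states the results.
Section~\ref{sec:short} treats a single short block, and
Section~\ref{sec:final} joins the blocks into the full code.

\subsection{Problem setup}

We use the definitions of~\cite{CGY24}. The initial state of the memory is a
vector $\bfv\in\zo^N$ together with a set $\cF\subseteq[N]$ of \emph{frozen}
cells. The other cells are \emph{free}.

\begin{defi}
A \emph{strong stuck-at code} of length $N$ consists of message sets
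$\cM_1,\dots,\cM_N$, encoders $E_1,\dots,E_N$, and one decoder
$D:\zo^N\to\bigcup_k\cM_k$. For all $\bfv\in\zo^N$, $\cF\subseteq[N]$ of size
$k$, and $\bfm\in\cM_k$, the vector $\bfw=E_k(\bfv,\cF,\bfm)\in\zo^N$ must
satisfy:
\begin{enumerate}
  \item Consistency: $\bfw$ agrees with $\bfv$ on $\cF$.
  \item Unique decodability: $D(\bfw)=\bfm$.
\end{enumerate}
\end{defi}

\begin{defi}
The code is \emph{$\varepsilon$-gapped} if its \emph{rate}
$\frac1N\log|\cM_{\rho N}|$ is at least $1-\rho-\varepsilon$ whenever
$0<\rho<1-\varepsilon$ and $\rho N$ is an integer.
\end{defi}

\subsection{Our results}

The main result of Con, Gabrys and Yaakobi has a randomized and a deterministic
form, which we state together.

\begin{thm}[{\cite[Section 1.2]{CGY24}}]\label{thm:cgy}
Fix $\varepsilon>0$. For all $N$ above some threshold $N(\varepsilon)$, there are
$\varepsilon$-gapped strong stuck-at codes of length $N$ with decoding time
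$T=O(N\cdot\poly(\log N)\cdot\poly(1/\varepsilon))$ of each of the following
kinds:
\begin{enumerate}
  \item a code whose encoder runs in time $T$, uses $O(\varepsilon^{-1}\log N)$
        random bits, and succeeds with probability $1-o(1)$;
  \item an explicit code whose encoder is deterministic and runs in time
        $N^{O(1/\varepsilon)}$.
\end{enumerate}
\end{thm}

We prove the following stronger statement.

\begin{thm}\label{thm:main}
There is an absolute constant $c$ such that, for all sufficiently large $N$,
there is an explicit strong stuck-at code of length $N$ that is
$\varepsilon$-gapped for every $\varepsilon\ge c\log\log N/\log N$. Its encoder
and decoder are deterministic and run in time $O(N)$, including all
preprocessing.
\end{thm}

Since $\log\log N/\log N\to0$, this one code gives both parts of
Theorem~\ref{thm:cgy}, with no random bits and no chance of failure. For
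$\varepsilon\le1/2$ the threshold is
$N(\varepsilon)=(1/\varepsilon)^{O(1/\varepsilon)}$. The threshold
in~\cite{CGY24} is also at least exponential in $1/\varepsilon$, as that
construction sets aside $N/\log N$ free cells.

\subsection{Preliminaries}

Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. We write $|\bfx|$ for the
length of a binary string, $\wt(\bfx)$ for its number of ones, and
$\bfx\circ\bfy$ for concatenation. A \emph{subcube} of $\zo^B$ of
\emph{dimension} $f$ is the set of $2^f$ vectors that take prescribed values on
some $B-f$ coordinates. The possible contents of a block of $B$ cells, $f$ of
them free, form such a subcube.

Time is measured on a random access machine with $O(\log N)$-bit words. Counting
bit operations instead costs a factor $\poly(\log N)$, which
Theorem~\ref{thm:cgy} allows. \emph{Explicit} means that one pair of
deterministic polynomial-time algorithms, with no advice, encodes and decodes at
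all lengths.

\section{Construction for a short block}\label{sec:short}

In this section we label the vectors of $\zo^B$ by strings of varying lengths, so
that a block with $f$ free cells can be given any label of length up to
$f-O(\log B)$. Random coding for defects goes back to~\cite{KT74}, and random
labels of varying lengths are used for the existential result
in~\cite[Section~2]{CGY24}. We make the choice deterministic by the standard
method of conditional expectations~\cite{ES73,AS16}.

\begin{lemma}\label{lem:short}
Let $B\ge2$ and $d=\lceil2\log B\rceil+1$. There is a map
$h:\zo^B\to\bigcup_{\ell=1}^B\zo^\ell$ such that, for every subcube $\cQ$ and
every string $\bfy$ with $1\le|\bfy|\le\dim\cQ-d$, some $\bfx\in\cQ$ has
$h(\bfx)=\bfy$. A table of $h$, and a table of one such $\bfx$ for each pair
$(\cQ,\bfy)$, can be computed deterministically in time $2^{O(B)}$.
\end{lemma}

\begin{proof}
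Independently for each $\bfx$, choose a uniform $\ell\in[B]$ and then a uniform
$h(\bfx)\in\zo^\ell$. Thus $h(\bfx)=\bfy$ with probability
$p_{\bfy}=2^{-|\bfy|}/B$. Call a pair $(\cQ,\bfy)$ as in the statement
\emph{bad} if $\bfy\notin h(\cQ)$. This has probability
\[
  (1-p_{\bfy})^{|\cQ|}\le\exp\left(-p_{\bfy}|\cQ|\right)
  \le\exp\left(-2^d/B\right)\le e^{-2B}\;.
\]
There are $3^B$ subcubes and fewer than $2^B$ strings of length less than $B$, so
the expected number of bad pairs is at most $(6/e^2)^B<1$.

Now fix the labels one at a time, always choosing a value that minimizes the
conditional expectation of the number of bad pairs. By averaging, this
expectation never increases, so in the end no pair is bad. A pair contributes $0$
to the conditional expectation if some point of $\cQ$ already has label $\bfy$,
and otherwise contributes $(1-p_{\bfy})^r$, where $r\le2^B$ is the number of
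unlabeled points of $\cQ$. These are rationals of $2^{O(B)}$ bits, so each of the
$2^B$ choices can be made exactly in time $2^{O(B)}$. The second table is filled
by scanning each subcube.
\end{proof}

\section{Final construction}\label{sec:final}

We now prove Theorem~\ref{thm:main}. It is not enough to apply
Lemma~\ref{lem:short} block by block. A block may be entirely frozen, in which
case its label is beyond our control, and the decoder must somehow learn to
ignore it.

\subsection{Encoding and decoding algorithms}

Fix $2\le B\le N$, and let $d$ and $h$ be as in Lemma~\ref{lem:short}. We use the
following notation.
\begin{itemize}
  \item The memory is cut into $M=\lfloor N/B\rfloor$ consecutive blocks of $B$
        cells, followed by fewer than $B$ leftover cells.
  \item $f_i$ is the number of free cells in block $i$, and $\bfw_i$ is the
        restriction of $\bfw$ to that block.
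  \item $R=(d+2)M+B$ is the number of free cells that we give up.
\end{itemize}

We first describe the idea. The encoder holds a stack $\bfz$, whose top is its
first bit and which initially contains the message. It visits the blocks from
left to right. If a block has more than $d$ free cells, the encoder moves as many
bits as fit from the stack into the block and pushes a $1$. Otherwise it skips
the block and pushes a $0$. These flags are then treated as ordinary data and are
written into later blocks. When only the newest flag remains, the encoder stops
and records the index of the current block in the weight of the memory. The
decoder starts from that block and walks to the left. On reaching any block, it
finds the flag of that block on top of the stack.

\begin{algorithm}[ht]
\caption{Encode}\label{alg:encode}
\textbf{Input:} $\bfv\in\zo^N$, $\cF\subseteq[N]$, and a string $\bfm$ with
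$1\le|\bfm|\le N-|\cF|-R$.\\
\textbf{Output:} $\bfw\in\zo^N$.
\begin{enumerate}
  \item Set $\bfw:=\bfv$ and $\bfz:=\bfm$.
  \item For $i=1,\dots,M$:
  \begin{itemize}
    \item If $f_i\le d$, set $\bfz:=0\circ\bfz$.
    \item Otherwise, split $\bfz=\bfy\circ\bfz'$ with
          $|\bfy|=\min(f_i-d,|\bfz|)$. Set the free cells of block $i$ so that
          $h(\bfw_i)=\bfy$, and set $\bfz:=1\circ\bfz'$. If $\bfz'$ is empty,
          set $t:=i$ and exit the loop.
  \end{itemize}
  \item Set all free cells after block $t$ to $0$. Then compute
        $a:=(t-\wt(\bfw))\bmod M$, and change the first $a$ of these cells to
        $1$. Return $\bfw$.
\end{enumerate}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Decode}\label{alg:decode}
\textbf{Input:} $\bfw\in\zo^N$.\\
\textbf{Output:} A binary string.
\begin{enumerate}
  \item Let $t\in[M]$ satisfy $t\equiv\wt(\bfw)\pmod M$, and let $\bfz$ be the
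        one-bit string $1$.
  \item For $i=t,t-1,\dots,1$: delete the first bit of $\bfz$, and if that bit
        was $1$, set $\bfz:=h(\bfw_i)\circ\bfz$.
  \item Return $\bfz$.
\end{enumerate}
\end{algorithm}

For example, let $\bfm=10110$, let block $2$ be entirely frozen, and let
$f_1=f_3=f_4=d+3$. The encoder's stack evolves as
\[
  10110\xrightarrow{\text{write }101}110\xrightarrow{\text{skip}}0110
  \xrightarrow{\text{write }011}10\xrightarrow{\text{write }10}1\;,
\]
so $t=4$. The decoder passes through the same five strings in reverse order.

\subsection{Analysis}

\begin{prop}\label{prop:correct}
If $1\le|\bfm|\le N-|\cF|-R$, then Algorithm~\ref{alg:encode} returns a vector
$\bfw$ that agrees with $\bfv$ on $\cF$, and Algorithm~\ref{alg:decode} returns
$\bfm$ on input $\bfw$.
\end{prop}

\begin{proof}
Let $\bfz_0=\bfm$, and let $\bfz_i$ be the encoder's stack after round $i$. These
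strings are nonempty, so every $\bfy$ in Step~2 satisfies
$1\le|\bfy|\le f_i-d$ and can be written by Lemma~\ref{lem:short}.

We next check that the encoder does not run out of room. A round that does not
exit the loop removes exactly $\max(f_i-d,0)$ bits from the stack and adds one,
so
\[
  f_i\le|\bfz_{i-1}|-|\bfz_i|+d+1\;.
\]
Suppose that none of the first $j$ rounds exits, where $0\le j\le M$. Summing
over these rounds gives
\[
  f_1+\dots+f_j\le|\bfm|+(d+1)M\le(N-|\cF|)-(M+B)\;.
\]
In other words, at least $M+B$ free cells lie outside the first $j$ blocks. This
is impossible for $j=M$, so the loop exits in some round $t\in[M]$. Taking
$j=t-1$ shows that at least $M$ free cells follow block $t$. Hence Step~3 can be
carried out. It makes $\wt(\bfw)\equiv t\pmod M$ and leaves blocks $1,\dots,t$
untouched. No step changes a frozen cell.

The decoder therefore finds the correct $t$, and it starts with the stack
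$\bfz_t=1$. Suppose that it reaches block $i$ with the stack $\bfz_i$. If the
encoder skipped this block, then $\bfz_i=0\circ\bfz_{i-1}$. Otherwise
$\bfz_i=1\circ\bfz'$, where $\bfz_{i-1}=h(\bfw_i)\circ\bfz'$. In both cases the
decoder's round produces $\bfz_{i-1}$. By induction it returns $\bfz_0=\bfm$.
\end{proof}

It remains to choose the block length.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B=\lfloor\gamma\log N\rfloor$, where the absolute constant $\gamma>0$ is
small enough that the tables of Lemma~\ref{lem:short} are computed in time
$O(\sqrt N)$. Let $\cM_k=\zo^{N-k-R}$ for $k<N-R$, and let $\cM_k$ be empty
otherwise. By Proposition~\ref{prop:correct}, the two algorithms form a strong
stuck-at code.\footnote{On a vector that is not an encoding, the decoder may find
its stack empty or end with a string that is not a message. It then returns the
message $0$.}

\emph{Rate.} Since $d\le2\log B+2$, there is an absolute constant $c$ such that,
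for large $N$,
\[
  \frac RN\le\frac{2\log B+4}{B}+\frac BN\le c\,\frac{\log\log N}{\log N}\;.
\]
If $\varepsilon$ is at least the right-hand side and $\rho<1-\varepsilon$, then
$\rho N<N-R$, and the rate is $1-\rho-R/N\ge1-\rho-\varepsilon$.

\emph{Running time.} Each algorithm first computes the tables. It then performs
at most $M$ rounds, each consisting of $O(B)$ operations on the block and the top
of the stack, and at most one table lookup with an $O(B)$-bit address. Computing
and adjusting the weight takes time $O(N)$. The total is $O(N)$.
\end{proof}

\begin{remark}
For a fixed $\varepsilon\le1/2$ one may instead take
$B=\Theta(\varepsilon^{-1}\log(1/\varepsilon))$. The tables then do not depend on
$N$.
\end{remark}

\paragraph{Comparison with \cite{CGY24}.}
From~\cite{CGY24} we take the division into blocks with varying payloads, the
skipping of heavily frozen blocks, and the use of the weight modulo an integer to
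store a position. The difference lies in how blocks are skipped. There, each used
block holds a pointer of about $\log N$ bits to the next one. Blocks must then
have length about $\varepsilon^{-1}\log N$, which is too long to tabulate in
near-linear time, and they are encoded with pseudorandom matrices. The seed of
these matrices is in turn too long to store in the weight, which leads to the
nested encoding and to the search for intervals that can hold it. With a stack,
skipping costs one bit per block, and the flags of a long frozen stretch simply
wait until there is room for them. Blocks can therefore be short, there is no
seed, and the only metadata is $t$. The price is that a block is decoded by a
precomputed table rather than by a linear map.

\paragraph{Related techniques.}
Tabulating a short code is the usual device of concatenated coding~\cite{For66},
and Shpilka discusses it for write-once memories~\cite{Shp13}. Marking each
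encoding step with a flag, so that the decoder can undo the steps in reverse
order, is familiar from sequence replacement in constrained
coding~\cite{WI10,BKLY23}. A stack on which the decoder reverses the encoder's
operations also underlies bits-back coding~\cite{TBB19}. As we recall them, the
wet paper codes of Fridrich, Goljan and Soukal~\cite{FGS06} likewise send
per-block bookkeeping along with the message, in a setting where a shared key
spreads the frozen cells over the blocks. No result of these works is used in the
proofs above.

\end{document}
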